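\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Rectilinearly ambiguous points]{Rectilinearly ambiguous points of
continuous and harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A function in the unit disc can have different limits along two arcs at only
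countably many boundary points. It has been known since 1957 that this fails in
the three-dimensional ball, for discontinuous functions with straight arcs and
for continuous functions with general arcs. We show that continuity and
straightness can be had at once. Every bounded $C^2$ domain in $\R^d$,
$d\geq 3$, contains two disjoint relatively closed sets, each of which contains
an almost normal segment of fixed length at every boundary point. Consequently,
a single harmonic function in the ball attains two arbitrarily prescribed
continuous boundary functions along straight segments. In particular, the
analogue of the three-segment problem has a positive answer in every dimension
$d\geq3$, and two segments suffice. The proof iterates a result on finite
families of convex cells by means of projective maps.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $f$ be a function on a domain $\Omega\subset\R^d$. A point
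$\xi\in\partial\Omega$ is called an ambiguous point of $f$ if there are two arcs
in $\Omega$, ending at $\xi$, along which $f$ has disjoint cluster sets.
According to Bagemihl's ambiguous point theorem, an arbitrary function in the
unit disc has at most countably many such points, see the original article
\cite{Bag55} or the monograph \cite{CoLo66}. We call $\xi$
\emph{rectilinearly ambiguous} if both arcs can be chosen to be straight
segments.

We address the question whether, in dimension $d\geq3$, a continuous function
can be rectilinearly ambiguous at every boundary point. Assume that
$\partial\Omega$ is of class $C^2$, with inner unit normal $\nu$. For
$\vartheta\in(0,1)$, a \emph{$\vartheta$-normal segment of length $\eps$ at
$\xi$} is a set $\{\xi+te \mid 0<t\leq\eps\}\subset\Omega$, where $e$ is a unit
vector whose angle with $\nu(\xi)$ is less than $\vartheta$. Our first main
result answers the question.

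\begin{theorem}\label{theo:main}
Let $d\geq3$, let $\Omega\subset\R^d$ be a bounded $C^2$ domain, and let
$\vartheta\in(0,1)$. There are $\eps>0$ and disjoint relatively closed sets
$E_+,E_-\subset\Omega$, each of which is a union of $\vartheta$-normal segments
of length $\eps$ and contains such a segment at every $\xi\in\partial\Omega$.

In particular, there is $f\in C^\infty(\Omega)$ with $|f|\leq 1$ and $f=\pm1$ on
$E_\pm$. Every boundary point is rectilinearly ambiguous for $f$.
\end{theorem}

By Bagemihl's theorem, the statement is false for $d=2$.

\begin{remark}
The difficulty lies in the requirement that $E_+$ and $E_-$ be closed. Without
it, one can choose the segments one at a time by transfinite induction, because
a generic line in space misses a given one. On the other hand, if the segments
depend continuously on $\xi$, then each family fills a neighbourhood of the
boundary. We need two compact families of lines, each with at least $d-1$
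parameters, which avoid an incidence relation of codimension $d-2$.
\end{remark}

The closest earlier results date from 1957. Bagemihl \cite{Bag57a} showed that
his theorem fails in the ball of $\R^3$, even for rectilinear approach, if no
continuity is required. Piranian \cite{Pir57} constructed a continuous function
for which every point of the sphere is ambiguous. Harmonic and homeomorphic
examples were given by Bagemihl \cite{Bag57b} and Church \cite{Chu57}. These
three results concern general Jordan arcs. Rippon \cite{Rip83} recovered a
countability theorem in higher dimensions by changing the notion of an ambiguous
point. We know of no earlier example of a continuous function whose
rectilinearly ambiguous points form a set of positive measure or of second
category.

We deduce Theorem~\ref{theo:main} from a statement about finitely many convex
sets. Write points of $\R^d$ as
$(s,u,z,y)\in\R\times\R\times\R^{d-3}\times\R$, put $w_\pm=e_d\pm e_1$, and fix
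$\delta\in(0,1)$. A \emph{frame} is an affine map of the form
\begin{equation}\label{eq:frame}
T(s,u,z,y)=(s_0+s,\;u_0+pu+\beta s+\gamma y,\;z_0+z,\;y),\qquad p\neq0 .
\end{equation}
A \emph{cell} is a compact convex set $K$ together with a frame $T_K$ such that
\[
T_K\big([-1,1]^{d-1}\times[0,\delta]\big)\;\subset\;K\;\subset\;
T_K\big([-12,12]^{d-1}\times[0,\delta]\big).
\]
The set on the left is the \emph{core} of $K$. The \emph{directions} of $K$ are
\[
v^K_\pm=DT_K\,w_\pm=(\pm1,\gamma\pm\beta,0,1).
\]
A finite family of cells is \emph{separated} if, for every ordered pair
$K\neq K'$ of its members,
\begin{equation}\label{eq:sep}\tag{S}
X+\rho\, v^K_+\neq X'+\rho' v^{K'}_-
\end{equation}
whenever $X\in\inte K$, $X'\in\inte K'$, $\rho,\rho'>0$ and
$|\rho-\rho'|\leq\delta(\rho+\rho')$. Here is our second main result.

\begin{theorem}\label{theo:cells}
Let $d\geq3$, let $\ell\geq13$ be an integer, and let $0<\delta\leq1/\ell$. Then
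$[0,\ell]^{d-1}\times[0,\delta]$ is covered by a separated family of cells whose
frames satisfy
\[
|p|\leq1,\qquad |\beta|,|\gamma|\leq2\delta\ell^3 .
\]
\end{theorem}

Thus a very small change of the two directions $w_\pm$ confines all collisions
between rays issuing from a large thin slab to cells of bounded size. The
parameter $\delta$ will absorb the curvature of $\partial\Omega$.

We turn to the background of Theorem~\ref{theo:main} and to its consequences. A
function has the three-segment property at $\xi$ if its cluster sets along some
three segments at $\xi$ have no point in common. Bagemihl, Piranian and Young
\cite{BPY59} asked whether a continuous function in the disc can have this
property on a set of positive measure or of second category. Partial results and
a reformulation can be found in \cite{Bel72,FHL02,Dol09}.
Theorem~\ref{theo:main} settles the corresponding question in all higher
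dimensions, since the third segment may be chosen arbitrarily.

\begin{corollary}
For $d\geq3$ there is a bounded smooth function in the unit ball of $\R^d$ which
has the three-segment property at every boundary point.
\end{corollary}

The planar problem is not settled here. Our construction needs a coordinate
transversal to the plane spanned by $w_+$ and $w_-$.

The function in Theorem~\ref{theo:main} can be replaced by a harmonic one, and
both limits can be prescribed.

\begin{theorem}\label{theo:harmonic}
Let $\Omega$ and $E_\pm$ be as in Theorem~\ref{theo:main}, and assume that
$\R^d\setminus\Omega$ is connected. For all
$\varphi_+,\varphi_-\in C(\partial\Omega)$ there is a harmonic function $U$ on
$\Omega$ such that, for every $\xi\in\partial\Omega$,
\[
\lim_{E_+\ni X\to\xi}U(X)=\varphi_+(\xi)
\qquad\text{and}\qquad
\lim_{E_-\ni X\to\xi}U(X)=\varphi_-(\xi).
\]
\end{theorem}

By Fatou's theorem, $U$ is unbounded unless $\varphi_+=\varphi_-$.

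Two classical ideas enter the proofs. Cutting a family of lines into thin pieces
and tilting the pieces so that they overlap goes back to the constructions of
Besicovitch and Perron, see \cite{Fal85}. Larman's compact family of disjoint
segments \cite{Lar71} is an earlier example of a similar flexibility of segments
in $\R^3$. The passage from Theorem~\ref{theo:main} to
Theorem~\ref{theo:harmonic} is the usual pole-pushing argument of harmonic
approximation on closed sets, see \cite{GGO80,ArGo90,Gar95}. We prove the
version that we need.

The paper is arranged as follows. Section~\ref{sec:setup} collects definitions
and elementary facts. In Section~\ref{sec:application} we derive
Theorems~\ref{theo:main} and~\ref{theo:harmonic} from Theorem~\ref{theo:cells}.
Section~\ref{sec:prelude} describes the mechanism behind
Theorem~\ref{theo:cells} informally for $\delta=0$. The construction is carried
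out in Section~\ref{sec:tilting}, and Section~\ref{sec:proof} completes the
proof of Theorem~\ref{theo:cells}. The appendix contains an approximation lemma.

\section{Set-up and preliminaries}\label{sec:setup}

We write $B_r$ for the open ball of radius $r$ about the origin, and $X_i$ for
the $i$-th coordinate of $X$. The numbers $\phi^K_\pm=\gamma\pm\beta$, that is,
the $u$-components of $v_\pm^K$, are called the \emph{velocities} of the cell
$K$.

Frames form a group. If $T$ is a frame and $K$ is a cell, then $T(K)$ is a cell
with frame $T\circ T_K$ and directions $DT\,v^K_\pm$. If $J$ is a reflection
$s\mapsto s_1-s$ and $J_0$ is the reflection $s\mapsto-s$, then $J(K)$ is a cell
with frame $J\circ T_K\circ J_0$ and directions $DJ\,v^K_\mp$. Both operations
take separated families to separated families. So does the operation of
replacing each cell by a compact convex subset containing its core, with the
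same frame.

\begin{lemma}\label{lem:wall}
Let $W$ be a nonconstant affine function, and let $K\subset\{W\geq0\}$ and
$K'\subset\{W\leq0\}$ be cells with $DW\,v^K_\pm\geq0\geq DW\,v^{K'}_\pm$. Then
\eqref{eq:sep} holds for $(K,K')$ and for $(K',K)$.
\end{lemma}

\begin{proof}
The function $W$ is positive on the rays issuing from $\inte K$ and negative on
those issuing from $\inte K'$.
\end{proof}

Next we describe the small pieces of $\partial\Omega$ on which the iteration
takes place.

\begin{definition}
Let $\eta\in(0,1)$. An \emph{$\eta$-patch} is a nonempty compact set
$Q\subset\overline{B_1}$ for which there is $F\in C^2(B_2)$ with
\[
F=0\text{ on }Q,\qquad \nabla F(0)=e_d,\qquad \|D^2F\|\leq\eta^6\text{ on }B_2 .
\]
A \emph{$\pm$ray} of the $\eta$-patch $Q$ is a pair $(X,\theta)\in Q\times\R^d$
with $\theta_d=1$ and $|\theta-w_\pm|\leq\eta$. Two rays \emph{meet} if the
corresponding open half-lines $\{X+\rho\theta\mid\rho>0\}$ intersect.
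\end{definition}

Since $|\nabla F-e_d|\leq\eta^6$ on $\overline{B_1}$, the mean value theorem
gives
\begin{equation}\label{eq:lip}
|X_d-X'_d|\leq\eta^6\,|X-X'|\qquad\text{for all }X,X'\in Q .
\end{equation}

Given $X^0\in\R^d$, an invertible matrix $L$ and $c>0$, we consider the
projective map
\begin{equation}\label{eq:proj}
\Phi(Y)=X^0+\frac{LY}{\omega(Y)},\qquad\omega(Y)=1+\frac{(LY)_d}{c}.
\end{equation}

\begin{lemma}\label{lem:proj}
The map $\Phi$ has the following properties.
\begin{enumerate}
\item It is a diffeomorphism of $\{\omega>0\}$ onto $\{X\mid (X-X^0)_d<c\}$,
with
\[
\Phi^{-1}(X)=\frac{L^{-1}(X-X^0)}{1-(X-X^0)_d/c}.
\]
\item If $\omega(Y)>0$ and $(L\theta)_d>0$, then $\Phi$ maps
$\{Y+\rho\theta\mid\rho>0\}$ onto the open segment from $X=\Phi(Y)$ to
$P=X^0+c\,L\theta/(L\theta)_d$.
\item For every $C^2$ function $F$,
\[
D^2\big(\omega\cdot F\circ\Phi\big)
=\omega\,(D\Phi)^T\,(D^2F\circ\Phi)\,D\Phi .
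\]
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (1) follows from $1/\omega(Y)=1-(\Phi(Y)-X^0)_d/c$. For (2), note that
$\Phi(Y+\rho\theta)=(1-t)X+tP$ with $t=1-\omega(Y)/\omega(Y+\rho\theta)$. For
(3), we differentiate along a line. Since $\omega$ is affine,
\[
(\omega F(\Phi))''=\nabla F(\Phi)\cdot(\omega\Phi)''
+\omega\,D^2F(\Phi)(\Phi',\Phi'),
\]
and the first term vanishes because $\omega\Phi$ is affine.
\end{proof}

In the situation of (2) we call $\big(X,(P-X)/(P-X)_d\big)$ the \emph{image} of
$(Y,\theta)$ under $\Phi$. It depends continuously on $(Y,\theta)$.

\section{Application of the polyhedral problem}\label{sec:application}

Throughout this section we take Theorem~\ref{theo:cells} for granted. That
theorem allows rays from the boundaries of two cells to touch. We therefore aim
the rays of each cell at two small targets, which draws them into the interior.
A projective map then sends the targets to infinity, and the cell becomes a new
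patch.

\subsection{The renormalization step}

\begin{lemma}\label{lem:step}
There is $\eta_0=\eta_0(d)\in(0,1)$ with the following property. Let
$\eta\leq\eta_0$ and let $Q$ be an $\eta$-patch. Then there are
$\eta'\leq\eta$, finitely many $\eta'$-patches $Q_K$, and maps $\Phi_K$ of the
form \eqref{eq:proj} such that:
\begin{enumerate}
\item[(i)] each $\Phi_K$ is $\frac12$-Lipschitz on $B_2$, and
$Q=\bigcup_K\Phi_K(Q_K)$;
\item[(ii)] the image under $\Phi_K$ of a $\pm$ray of $Q_K$ is a $\pm$ray of
$Q$;
\item[(iii)] if the images of a $+$ray of $Q_K$ and a $-$ray of $Q_{K'}$ meet,
then $K=K'$ and the two rays themselves meet.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A=A(d)\geq1$ be a constant, to be fixed in Step 3, and set
\[
\ell=\lceil A/\eta\rceil,\qquad\lambda=2/\ell,\qquad\delta=\ell^{-4},\qquad
\eta'=\lambda/10 .
\]
Then $\eta/A\leq\lambda\leq2\eta/A$. The letter $C$ denotes constants that
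depend on $d$ but not on $A$. All estimates hold once $\eta_0$ is small enough
in terms of $d$ and $A$. Let $F$ be a function as in the definition of the patch
$Q$.

\emph{Step 1: The cells.} We have $2\eta^6\leq\lambda^5/16=\lambda\delta$. By
\eqref{eq:lip}, $Q$ lies in a slab $[-1,1]^{d-1}\times[y_0,y_0+\lambda\delta]$.
We dilate the family of Theorem~\ref{theo:cells} by the factor $\lambda$,
translate it so that it covers this slab, and discard the members that miss $Q$.
The resulting convex sets $K$ lie in $\{y_0\leq y\leq y_0+\lambda\delta\}$ and
satisfy \eqref{eq:sep} with unchanged directions. Let $D_K$ be the linear part
of the original frame, and let $X^K$ be the centre of the rescaled core. With
$I_a=[-a,a]^{d-1}\times[-\frac\delta2,\frac\delta2]$ we have
\begin{equation}\label{eq:K}
X^K+\lambda D_KI_1\;\subset\;K\;\subset\;X^K+\lambda D_KI_{12}.
\end{equation}
Since $|p|\leq1$ and $|\beta|,|\gamma|\leq2\delta\ell^3=\lambda$, we also have
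\begin{equation}\label{eq:bounds}
\|D_K\|\leq2,\qquad D_K^Te_d=e_d,\qquad|v^K_\pm-w_\pm|\leq2\lambda,\qquad
\diam K\leq C\lambda .
\end{equation}

\emph{Step 2: The new patches.} Fix $K$ and put
\[
q=D_K^T\big(\nabla F(X^K)+\tfrac14F(X^K)\,e_d\big).
\]
As $K$ meets $Q$, we have $|F(X^K)|\leq C\lambda$, and hence
$|q-e_d|\leq C\lambda$. Define a linear map $G$ by
\[
Gw_\pm=\frac{w_\pm}{q\cdot w_\pm},\qquad
Ge_i=e_i-\frac{q_i}{q_d}\,e_d\quad(2\leq i\leq d-1).
\]
Then $\|G-\mathrm{Id}\|\leq C\lambda$. Moreover $q\cdot GY=Y_d$ for each of the
basis vectors above, so $G^Tq=e_d$. Let $\mu=24\sqrt d\,\lambda$, and let
$\Phi_K$ be the map \eqref{eq:proj} with
\[
X^0=X^K,\qquad L=\mu D_KG,\qquad c=4 .
\]
On $B_2$ we have $|\omega-1|\leq C\lambda$ and $\|D\Phi_K\|\leq C\lambda$. Thus
$\Phi_K$ is $\frac12$-Lipschitz there, and $\Phi_K(B_2)\subset B_2$.

Put $Q_K=\Phi_K^{-1}(Q\cap K)$. By \eqref{eq:K}, a point of $K$ has the form
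$X^K+\lambda D_KV$ with $|V|\leq12\sqrt d$. By Lemma~\ref{lem:proj}\,(1), its
preimage is
\[
\frac{\lambda}{\mu}\,\frac{G^{-1}V}{1-\lambda V_d/4}\in B_1 .
\]
The function $F_K=\mu^{-1}\omega\cdot F\circ\Phi_K$ vanishes on $Q_K$ and
satisfies $\nabla F_K(0)=G^Tq=e_d$. Lemma~\ref{lem:proj}\,(3) gives
\[
\|D^2F_K\|\leq C\lambda\eta^6\leq CA^6\lambda^7\leq(\eta')^6
\quad\text{on }B_2 .
\]
Hence $Q_K$ is an $\eta'$-patch, and (i) holds.

\emph{Step 3: Images of rays.} Let $(Y,\theta)$ be a $\pm$ray of $Q_K$, and put
$\tilde\theta=G\theta/(G\theta)_d$. On the set
$\{\theta_d=1,\ |\theta|\leq3\}$, the map $\theta\mapsto\tilde\theta$ is
$C\lambda$-close to the identity in $C^1$, and it fixes $w_\pm$. Therefore
$\tilde\theta-w_\pm$ has last coordinate zero and length at most
$2\eta'<\lambda/4$. By Lemma~\ref{lem:proj}\,(2), $\Phi_K$ maps the half-line of
$(Y,\theta)$ onto the open segment from $X=\Phi_K(Y)\in Q\cap K$ to
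\begin{equation}\label{eq:target}
P=X^K+4D_K\tilde\theta=X^*+4v^K_\pm,\qquad
X^*=X^K+4D_K(\tilde\theta-w_\pm).
\end{equation}
By \eqref{eq:K}, we have $X^*\in\inte K$. By \eqref{eq:bounds},
\begin{equation}\label{eq:dir}
|P-X-4w_\pm|\leq C\lambda .
\end{equation}
The direction of the image ray thus differs from $w_\pm$ by at most
$C\lambda\leq2C\eta/A$. We fix $A$ so large that this is at most $\eta$. This
proves (ii).

\emph{Step 4: Collisions.} Take a $+$ray of $Q_K$ and a $-$ray of $Q_{K'}$, with
associated points $X,P,X^*$ and $X',P',X'^*$ as in Step 3. Suppose that
\[
Z=X+t(P-X)=X'+t'(P'-X')\qquad\text{with }t,t'>0 .
\]
From \eqref{eq:dir} we obtain
\[
3(t+t')\leq X'_1-X_1\leq2\qquad\text{and}\qquad|X-X'|\leq6(t+t').
\]
In particular $t,t'<1$. By convexity, $\hat X=(1-t)X+tX^*$ lies in $\inte K$,
and $\hat X'=(1-t')X'+t'X'^*$ lies in $\inte K'$. By \eqref{eq:target},
\[
Z=\hat X+4t\,v^K_+=\hat X'+4t'\,v^{K'}_- .
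\]
We compare last coordinates and use \eqref{eq:lip}:
\[
|4t-4t'|=|\hat X_d-\hat X'_d|\leq|X_d-X'_d|+(t+t')\lambda\delta
\leq(6\eta^6+\lambda\delta)(t+t')\leq\delta(4t+4t').
\]
Now \eqref{eq:sep} forces $K=K'$. Since $Z$ lies on both open segments,
$\Phi_K^{-1}(Z)$ lies on both original half-lines. This proves (iii).
\end{proof}

\begin{proposition}\label{prop:patch}
For every $\eta_0$-patch $Q$ there are a compact set $\mathcal R_+$ of $+$rays
and a compact set $\mathcal R_-$ of $-$rays with the following properties. Every
point of $Q$ is the origin of a ray in $\mathcal R_+$ and of a ray in
$\mathcal R_-$, and no ray in $\mathcal R_+$ meets a ray in $\mathcal R_-$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:step} to $Q$, then to each $Q_K$, and so on. Let
$\mathcal R^k_\pm$ consist of the iterated images of all $\pm$rays of all
patches of the $k$-th generation. These sets are compact. They decrease with $k$
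by (ii), and their origins cover $Q$ by (i). By compactness, the origins of
$\mathcal R_\pm=\bigcap_k\mathcal R^k_\pm$ still cover $Q$.

Suppose that a ray in $\mathcal R_+$ meets a ray in $\mathcal R_-$. Given $k$,
represent both as iterated images of rays of the $k$-th generation. Applying
(iii) $k$ times, we see that they stem from the same patch of that generation.
By (i), their origins have distance at most $2^{1-k}$. Hence the origins
coincide. This is impossible, because open half-lines with the same origin and
different directions are disjoint.
\end{proof}

\subsection{Proof of the results on domains}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Since $\partial\Omega$ is compact and of class $C^2$, the domain satisfies a
uniform interior ball condition, and there is $C_0$ such that
\begin{equation}\label{eq:C2}
|\nu(\xi)\cdot(\xi'-\xi)|\leq C_0|\xi'-\xi|^2,\qquad
|\nu(\xi)-\nu(\xi')|\leq C_0|\xi'-\xi|
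\end{equation}
for $\xi,\xi'\in\partial\Omega$. Put $M=10/\vartheta$, and let $\eps>0$ be small
in terms of $\Omega$ and $M$. Choose a maximal $\eps$-separated set $\{\xi_i\}$
in $\partial\Omega$, and let
\[
V_i=\{X\in\R^d\mid |X-\xi_i|\leq|X-\xi_j|\text{ for all }j\}.
\]
These sets are convex, have disjoint interiors, and cover $\R^d$. By maximality,
all points of $V_i\cap\partial\Omega$ are within distance $\eps$ of $\xi_i$.

Fix $i$ and choose orthonormal coordinates $(x,y)\in\R^{d-1}\times\R$ with
$\xi_i=0$ and $\nu(\xi_i)=e_d$. The map
\[
\Phi_i(x,y)=\frac{\eps\,(2x,\,16My)}{1+16y}
\]
has the form \eqref{eq:proj} with $c=M\eps$. We claim that
$Q_i=\Phi_i^{-1}(V_i\cap\partial\Omega)$ is an $\eta_0$-patch. By
\eqref{eq:C2} and Lemma~\ref{lem:proj}\,(1), we have
$Q_i\subset B_1\cap\{|y|<\frac1{100}\}$. In a neighbourhood of the origin of
fixed size, $\partial\Omega$ is the graph of a function $h$ with $h(0)=0$ and
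$\nabla h(0)=0$, whose second derivatives are bounded uniformly in $i$ and
$\eps$. Fix $\chi\in C_c^\infty\big((-\frac1{32},\frac1{32})\big)$ with $\chi=1$
on $[-\frac1{100},\frac1{100}]$. The function
\[
F(x,y)=y-\chi(y)\,\frac{1+16y}{16M\eps}\;h\Big(\frac{2\eps x}{1+16y}\Big)
\]
vanishes on $Q_i$ and satisfies $\nabla F(0)=e_d$. Since
$x\mapsto h(\eps x)/\eps$ has $C^2$ norm $O(\eps)$ on $\{|x|\leq 8\}$, we have
$\|D^2F\|=O(\eps)$ on $B_2$. This proves the claim.

Apply Proposition~\ref{prop:patch} to $Q_i$. The map $\Phi_i$ takes the
half-line of each ray in $\mathcal R_\pm$ onto an open segment from a point
$\xi\in V_i\cap\partial\Omega$ to a point $P=(x,M\eps)$ with $|x|\leq\eps/4$. We
call these the $\pm$segments. For $j\neq i$ we have $|\xi_j|\geq\eps$, so
\eqref{eq:C2} gives
\[
2P\cdot\xi_j\leq\tfrac12\eps|\xi_j|+2MC_0\eps|\xi_j|^2<|\xi_j|^2 .
\]
Thus $P\in\inte V_i$, and the whole open segment lies in $\inte V_i$. Segments
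belonging to different indices $i$ are therefore disjoint. A $+$segment and a
$-$segment belonging to the same $i$ are disjoint because $\Phi_i$ is injective.

We have $|P-\xi-M\eps\,\nu(\xi_i)|\leq2\eps$. Hence every segment has length
strictly between $\eps$ and $2M\eps$, and for small $\eps$ its angle with
$\nu(\xi)$ is less than $\vartheta$. By the interior ball condition it lies in
$\Omega$. Let $E_\pm$ be the union of the initial parts
$\{\xi+te\mid0<t\leq\eps\}$ of all $\pm$segments, where $e=(P-\xi)/|P-\xi|$. The
pairs $(\xi,e)$ that occur form a compact set, so $E_\pm\cup\partial\Omega$ is
compact. Therefore $E_+$ and $E_-$ are relatively closed, and they are disjoint.
The function $f$ is provided by the smooth Urysohn lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:harmonic}]
Put $E=E_+\cup E_-$. Let $\Sigma$ be the level set of a regular value in
$(-1,1)$ of the function $f$ from Theorem~\ref{theo:main}. Let $\Gamma$ be the
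union of the noncompact components of $\Sigma$. It is a smooth hypersurface,
relatively closed in $\Omega$ and disjoint from $E$.

We claim that no component of $\Omega\setminus\Gamma$ meets both $E_+$ and
$E_-$. Otherwise there is a smooth path in $\Omega\setminus\Gamma$ from $E_+$ to
$E_-$ which is transversal to $\Sigma$. It crosses $\Sigma$ an odd number of
times. By the Jordan--Brouwer theorem, each compact component of $\Sigma$
divides $\R^d$ into two parts. The connected set $E\cup(\R^d\setminus\Omega)$
lies in one of them, so the path crosses this component an even number of times.
This contradiction proves the claim.

The manifold $\Gamma$ has no compact component. It therefore has an exhaustion
by compact sets $\emptyset=\Gamma_0\subset\Gamma_1\subset\cdots$ such that no
component of $\Gamma\setminus\Gamma_j$ is relatively compact; one fills in the
holes of an arbitrary exhaustion. Let $O_j$ be the union of the open balls with
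centre $X\in\Gamma\setminus\Gamma_j$ and radius
$\frac12\dist(X,E\cup\partial\Omega)$. These sets decrease with $j$, and:
\begin{enumerate}
\item[(a)] $\Gamma\subset O_0\subset\Omega\setminus E$;
\item[(b)] $O_0\setminus O_j$ is relatively compact in $\Omega$;
\item[(c)] every component of $O_j$ meets $O_{j+1}$;
\item[(d)] every compact subset of $\Omega$ meets only finitely many $O_j$.
\end{enumerate}

Let $H_\pm\in C(\overline\Omega)$ be the harmonic extension of $\varphi_\pm$.
Put $H=H_+$ on the components of $\Omega\setminus\Gamma$ that meet $E_+$, and
$H=H_-$ on the others. Multiply $H$ by a smooth function which vanishes near
$\Gamma$ and equals $1$ near $\Omega\setminus O_0$. The result is a function
$U_0\in C^\infty(\Omega)$ with $U_0=H_\pm$ on $E_\pm$ and
$\supp\Delta U_0\subset O_0$. Here supports are taken relative to $\Omega$.

Suppose that $U_j\in C^\infty(\Omega)$ satisfies $\supp\Delta U_j\subset O_j$.
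By (b), the set $\supp\Delta U_j\setminus O_{j+1}$ is compact. Hence there is
$\psi\in C_c^\infty(O_j)$ with $\supp(\Delta U_j-\psi)\subset O_{j+1}$. Let
$\mathcal G$ be the Green operator of $\Omega$, so that
$-\Delta\mathcal G\psi=\psi$. By (c) and Lemma~\ref{lem:sweep}, there is
$\psi'\in C_c^\infty(O_{j+1})$ such that $U_{j+1}=U_j+\mathcal G(\psi-\psi')$
satisfies
\[
|U_{j+1}-U_j|\leq2^{-j}\dist(\cdot,\partial\Omega)
\quad\text{on }\Omega\setminus O_j .
\]
By construction, $\supp\Delta U_{j+1}\subset O_{j+1}$. By (d), the functions
$U_j$ converge locally uniformly to a harmonic function $U$. By (a), we have
$|U-H_\pm|\leq2\dist(\cdot,\partial\Omega)$ on $E_\pm$.
\end{proof}

\section{A flat prelude}\label{sec:prelude}

This section is informal, and nothing in it is used in the proofs. Let $d=3$,
and let all rays start in the plane $y=0$.

Rays with the directions $w_+$ and $w_-$ can meet only if their origins lie on a
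common line $u=\mathrm{const}$. In a rectangle of length $\ell$, these lines cut
out chords of length $\ell$. We want to replace them by chords of length at most
$1$. Let $R(\ell)$ be the range of velocities that this requires, per unit of
width. The velocities $\phi_\pm=\pm\kappa$ turn the chords into lines of slope
$\kappa$. Taking $\kappa=1$ in a rectangle of width $1$, we get $R(\ell)\leq2$.

If many adjacent strips are tilted in the same way, then each of them needs its
own range of velocities. If the signs alternate, this is not so. Give the strip
$[0,\ell]\times(j,j+1)$ the velocities $\phi_\pm=\pm(-1)^j/\ell$. A $+$ray from
one strip and a $-$ray from an adjacent strip have the same velocity, so their
$u$-coordinates never agree. Rays from strips that are further apart do not meet
either, because collisions occur at height at most $\ell/2$. Rays of equal sign
do meet, but this is allowed. For a stack of many strips, the range of
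velocities per unit of width is negligible.

The chords are now parallel to the diagonals of the strips, and almost all of
them are shorter than $\ell$. We cut each strip into thin bundles of chords and
treat every bundle as a new rectangle. This suggests
\[
R(\ell)\leq\frac2\ell\int_0^\ell R(t)\,\mathrm dt .
\]
Since $R$ is bounded and vanishes on $[0,1]$, Gronwall's inequality would give
$R=0$. Inequality \eqref{eq:recursion} below is the rigorous counterpart for
$\delta>0$.

\section{Tilting and stacking}\label{sec:tilting}

In this section $d=3$, the coordinates are $(s,u,y)$, and $\delta$ is fixed. The
letter $\ell$ denotes an integer with $13\leq\ell\leq1/\delta$. Our goal is
Proposition~\ref{prop:room}.

\begin{definition}
For $a,g>0$ we define the \emph{slot}
\[
S(\ell,a,g)=\{(s,u,y)\mid0\leq s\leq\ell,\ \ 0\leq y\leq\delta,\ \
0\leq u\leq a+gy\}.
\]
A \emph{subdivision} of the slot is a separated family of cells whose union is
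the slot and whose cores lie in $\{2\leq s\leq\ell-2\}$. A subdivision is a
\emph{filling} if all velocities belong to $[0,g]$. It has \emph{tilt}
$\tau\in\{1,-1\}$ if every cell $K$ satisfies
\[
\phi^K_\pm\in\pm\tau+[\delta,g-\delta].
\]
We set $R(\ell)=\inf\{r>0\mid S(\ell,1,r)\text{ has a filling}\}$.
\end{definition}

Scaling in $u$ shows that the existence of a filling depends only on $\ell$ and
$g/a$. The frame $u\mapsto a+gy-u$ maps the slot onto itself and replaces each
velocity $\phi$ by $g-\phi$. Hence it preserves fillings and reverses the tilt.

\subsection{Tilted subdivisions}

\begin{lemma}\label{lem:base}
The slot $S(\ell,4,2)$ has a filling of either tilt. In particular,
$S(\ell,1,\frac12)$ has a filling.
\end{lemma}

\begin{proof}
Put $q=s-(u-2-y)$. In the slot we have $|q-s|\leq2+y\leq3$. For
$j=3,\dots,\ell-3$, let $K_j$ be the part of the slot where
$j-\frac12\leq q\leq j+\frac12$; the lower bound is omitted for $j=3$ and the
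upper bound for $j=\ell-3$. We use the frames
\[
T_{K_j}(s,u,y)=\big(j+s,\;2+\tfrac12u+s+y,\;y\big),
\]
for which $q\circ T_{K_j}=j-u/2$. The core lies in $K_j$ and in
$\{2\leq s\leq\ell-2\}$. On $K_j$ we have $|q-j|\leq6$ and $|s-j|\leq9$. Thus
$K_j$ is a cell. Its velocities are $\phi_\pm=1\pm1$, and $q$ is constant in
both of its directions. By Lemma~\ref{lem:wall} the family is separated, so it
is a filling of tilt $1$.
\end{proof}

The next lemma places given fillings along the diagonal of a slot.

\begin{lemma}\label{lem:layer}
Let $N=\ell-11$ and $\ell_i=\min(\ell,\ell+1-i)$ for $0\leq i<N$. Assume that
$S(\ell_i,1,r_i)$ has a filling, where $0<r_i\leq\frac12$, and put
\[
g=2\delta+2\sum_{i=0}^{N-1}r_i .
\]
Then $S(\ell,\ell,g)$ has a subdivision of either tilt.
\end{lemma}

\begin{proof}
We have $g\leq2\delta+N\leq\ell$, so $gy\leq1$ in the slot. Put $v=u-s-gy/2$ and
$\gamma_i=r_0+\dots+r_{i-1}$, so that $\gamma_0=0$ and $\gamma_N=g/2-\delta$.
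The half of the slot where $v\geq0$ is
\[
S^+=\{0\leq s\leq\ell,\ \ 0\leq y\leq\delta,\ \ v\geq0,\ \
s+v\leq\ell+gy/2\}.
\]
For $0\leq i\leq N$ we consider the frame
\[
T_i(s,u,y)=\big(s,\;u+i+s+(g/2+\gamma_i)y,\;y\big),
\]
which satisfies $v\circ T_i=u+i+\gamma_iy$.

Let $i<N$, and let
$V_i=\{0\leq y\leq\delta,\ i+\gamma_iy\leq v\leq i+1+\gamma_{i+1}y\}$. Then
$T_i$ maps $S(\ell_i,1,r_i)$ onto $V_i\cap\{0\leq s\leq\ell_i\}$. We claim that
\begin{equation}\label{eq:ends}
V_i\cap\{0\leq s\leq\ell_i-2\}\;\subset\;V_i\cap S^+\;\subset\;
V_i\cap\{0\leq s\leq\ell_i\}.
\end{equation}
Indeed, in the first set we have
$s+v\leq(\ell-1-i)+(i+1+\gamma_{i+1}y)\leq\ell+gy/2$. In the second set we have
$s\leq\ell$ and $s\leq\ell-v+gy/2\leq\ell-i+1$.

Let $K$ run through the given filling of $S(\ell_i,1,r_i)$. By \eqref{eq:ends},
the sets $T_i(K)\cap S^+$ cover $V_i\cap S^+$ and contain the cores of the cells
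$T_i(K)$. Hence they form a separated family of cells. Their velocities satisfy
\begin{equation}\label{eq:vel}
\phi_\pm\mp1-g/2\in[\gamma_i,\gamma_{i+1}].
\end{equation}
The left hand side of \eqref{eq:vel} is the derivative of $v$ in the
corresponding direction.

The remaining part $S^+\cap\{v\geq N+\gamma_Ny\}$ is the image under $T_N$ of
\[
\{s\geq0,\ \ u\geq0,\ \ 0\leq y\leq\delta,\ \ s+u\leq11+\delta y\}.
\]
It is a single cell, with the frame $(s,u,y)\mapsto T_N(3+s,1+u,y)$. Its core
lies in $\{2\leq s\leq4\}$, and its velocities satisfy
$\phi_\pm\mp1-g/2=\gamma_N$.

By Lemma~\ref{lem:wall}, applied to the functions $v-i-\gamma_iy$, all these
cells together form a separated family with union $S^+$. Their velocities
satisfy $\phi_\pm\in\pm1+[g/2,g-\delta]$.

The map $(s,u,y)\mapsto(\ell-s,\ell+gy-u,y)$ preserves the slot and changes the
sign of $v$. It carries our family to a separated family whose union is the
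other half of the slot. The new velocities are
$g-\phi_\mp\in\pm1+[\delta,g/2]$. Lemma~\ref{lem:wall} with $W=v$ shows that the
union of the two families is separated. It is a subdivision of tilt $1$.
\end{proof}

\subsection{Alternating layers}

\begin{lemma}\label{lem:stack}
If $S(\ell,\ell,g)$ has a subdivision of either tilt, then $R(\ell)\leq g/\ell$.
\end{lemma}

\begin{proof}
Let $m\geq1$. Put $a_0=b_0=0$ and
\[
(a_{j+1}-a_j,\;b_{j+1}-b_j)=
\begin{cases}
(4,2)&\text{for }j=0\text{ and }j=m+1,\\
(\ell,g)&\text{for }1\leq j\leq m.
\end{cases}
\]
With $W_j=u-a_j-b_jy$, the slot $S=S(\ell,m\ell+8,mg+4)$ is the union of the
layers $S_j=S\cap\{W_j\geq0\geq W_{j+1}\}$, $0\leq j\leq m+1$. Each layer is the
image of a slot under the frame $u\mapsto u+a_j+b_jy$. We transfer to $S_j$ a
subdivision of tilt $(-1)^j$, using the fillings of Lemma~\ref{lem:base} for the
two outer layers. The cells in $S_j$ then have velocities
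\begin{equation}\label{eq:layer-vel}
\phi_\pm\in\pm(-1)^j+[b_j+\delta,\;b_{j+1}-\delta].
\end{equation}
All velocities belong to $[0,b_{m+2}]=[0,mg+4]$. For the outer layers this holds
because we used fillings. For the inner layers it follows from
\eqref{eq:layer-vel}, since $b_1=b_{m+2}-b_{m+1}=2$.

It remains to verify \eqref{eq:sep} for cells $K\subset S_j$ and
$K'\subset S_k$ with $j<k$, in both orders. Suppose that
\[
Z=X+\rho\,v^K_\sigma=X'+\rho'\,v^{K'}_{-\sigma},
\]
where $\sigma\in\{1,-1\}$, $X\in\inte K$, $X'\in\inte K'$ and $\rho,\rho'>0$.
Put $\tau=\sigma(-1)^j$ and $\tau'=-\sigma(-1)^k$. Since
$W_{j+1}(X)<0<W_k(X')$, condition \eqref{eq:layer-vel} gives
\begin{equation}\label{eq:two}
W_{j+1}(Z)<(\tau-\delta)\rho,\qquad W_k(Z)>(\tau'+\delta)\rho' .
\end{equation}

If $k=j+1$, then $\tau'=\tau$, and \eqref{eq:two} yields
$\delta(\rho+\rho')<\tau(\rho-\rho')$. Such pairs $\rho,\rho'$ are excluded in
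\eqref{eq:sep}.

If $k\geq j+2$, then $S_{j+1}$ is an inner layer. As $Z$ has positive
$y$-coordinate, \eqref{eq:two} yields
\[
\ell\leq a_k-a_{j+1}\leq W_{j+1}(Z)-W_k(Z)<\rho+\rho' .
\]
Comparing first coordinates, we find $\rho+\rho'=|X_1-X'_1|\leq\ell$, which is a
contradiction.

Thus $S$ has a filling, and $R(\ell)\leq(mg+4)/(m\ell+8)$. Let $m\to\infty$.
\end{proof}

\subsection{The induction}

\begin{proposition}\label{prop:room}
For $13\leq\ell\leq1/\delta$ we have $R(\ell)\leq\delta\ell^2$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:base}, $R(\ell)\leq\frac12$ is finite, and the numbers
$r_i\leq\frac12$ in Lemma~\ref{lem:layer} can be taken arbitrarily close to
$R(\ell_i)$. The list $\ell_0,\dots,\ell_{N-1}$ contains $\ell$ twice and each
of $13,\dots,\ell-1$ once. Lemmas~\ref{lem:layer} and~\ref{lem:stack} therefore
give
\begin{equation}\label{eq:recursion}
\ell\,R(\ell)\leq2\delta+4R(\ell)+2\sum_{k=13}^{\ell-1}R(k),
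\end{equation}
where the sum is empty for $\ell=13$. If $R(k)\leq\delta k^2$ for
$13\leq k<\ell$, then
\[
(\ell-4)R(\ell)\leq\delta\big(2+\tfrac23\ell^3\big)\leq(\ell-4)\,\delta\ell^2,
\]
because $\ell^2(\ell/3-4)\geq169/3$.
\end{proof}

\section{Proof of Theorem \ref{theo:cells}}\label{sec:proof}

\begin{proof}
Let first $d=3$. By Proposition~\ref{prop:room}, there is a filling of
$S(\ell,1,r)$ with $r\leq2\delta\ell^2$. Its frames satisfy $|p|\leq\frac12$,
because the cores lie in the slot, which has width $1$ at $y=0$. For
$j=0,\dots,\ell-1$, take the image of this filling under the frame
$u\mapsto u+j(1+ry)$. Its velocities belong to $[jr,(j+1)r]$. By
Lemma~\ref{lem:wall}, applied to the functions $u-j(1+ry)$, the union of these
$\ell$ families is separated. It covers $[0,\ell]^2\times[0,\delta]$. All
velocities $\gamma\pm\beta$ lie in $[0,\ell r]$, so
$|\beta|,|\gamma|\leq\ell r\leq2\delta\ell^3$.

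For $d>3$, cover $[0,\ell]^{d-3}$ by finitely many cubes $z_0+[-1,1]^{d-3}$ with
$z_0\in2\Z^{d-3}$, and form all products of these cubes with the cells above.
The coordinate $z$ is constant along every ray, and the cubes have disjoint
interiors. Hence the product family is separated.
\end{proof}

\appendix

\section{An auxiliary result}

Let $\Omega\subset\R^d$, $d\geq3$, be a bounded $C^2$ domain with Green function
$\mathcal G(X,Y)$ and Green operator $\mathcal G$. We use the standard estimate
\begin{equation}\label{eq:green}
0\leq\mathcal G(X,Y)\leq C_\Omega\dist(X,\partial\Omega)\,|X-Y|^{1-d},
\end{equation}
see \cite{Wid67}.

\begin{lemma}\label{lem:sweep}
Let $O'\subset O\subset\Omega$ be open sets such that every component of $O$
meets $O'$. For every $\psi\in C_c^\infty(O)$ and every $\eps>0$ there is
$\psi'\in C_c^\infty(O')$ with
\[
|\mathcal G(\psi-\psi')|\leq\eps\dist(\cdot,\partial\Omega)
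\quad\text{on }\Omega\setminus O .
\]
\end{lemma}

\begin{proof}
Cover $\supp\psi$ by finitely many small balls, and join each of them to $O'$ by
a thin tube in $O$. This gives an open set $V\supset\supp\psi$, relatively
compact in $O$, all of whose components meet $O'$. Let $\mathcal H$ be the closed
subspace of harmonic functions in $L^2(V)$, and let $\Pi$ be the orthogonal
projection onto $\mathcal H$. A function in $\mathcal H$ which is orthogonal to
$C_c^\infty(V\cap O')$ vanishes on $V\cap O'$, and hence on $V$ by analyticity.
Therefore $\Pi\,C_c^\infty(V\cap O')$ is dense in $\mathcal H$.

For $X\in\Omega\setminus O$ we have $\mathcal G(X,\cdot)\in\mathcal H$. By
\eqref{eq:green}, its norm is at most $C\dist(X,\partial\Omega)$, with $C$
independent of $X$. Choose $\psi'\in C_c^\infty(V\cap O')$ with
$\|\Pi(\psi-\psi')\|_{L^2(V)}\leq\eps/C$. Then
\[
|\mathcal G(\psi-\psi')(X)|
=\big|\big\langle\mathcal G(X,\cdot),\Pi(\psi-\psi')\big\rangle\big|
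\leq\eps\dist(X,\partial\Omega).\qedhere
\]
\end{proof}

\end{document}
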